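\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}[1]{(\sigma\cdot\nabla #1)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\title[Dirac operators on rough domains]{Stability and self-adjointness of Dirac operators on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dependence on the domain of the Dirac operator with quantum-dot or MIT bag boundary conditions. In dimensions two and three, we prove that the resolvent is H\"older continuous in the Hausdorff distance on a class that contains the Lipschitz domains and all sufficiently flat fractal domains. On the latter, where there may be no normal vector and no finite surface measure, this produces a canonical self-adjoint operator with compact resolvent. Polyhedral, staircase and oscillating approximations all converge to it, although their normals and areas need not converge. The dimension restriction is sharp: in every dimension $n\ge4$, stability fails for uniformly Lipschitz perturbations of a box.
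\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behaviour of confined Dirac operators when the boundary is replaced by a nearby, and possibly much rougher, one.

Let $n\ge2$, $N=2^{\lfloor (n+1)/2\rfloor}$, and let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting Hermitian $N\times N$ matrices with square one. For $n=2$ we take the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. Put $H=-i\alpha\cdot\nabla$. On a bounded open Lipschitz set $O$ with outward normal $\nu$, the \emph{MIT bag} or \emph{infinite mass} operator $D_O$ acts as $H$ on
\begin{equation}\label{eq:dom}
\{u\in H^{1/2}(O,\C^N):\ Hu\in L^2(O,\C^N),\ -i\beta(\alpha\cdot\nu)u=u\text{ on }\partial O\}.
\end{equation}
A mass $m\in\R$ and a boundary parameter $\tau\in\R$ are introduced by
\begin{equation}\label{eq:cong}
D_O^{m,\tau}:=e^{\tau\beta/2}D_O\,e^{\tau\beta/2}+m\beta .
\end{equation}
For $n=2$ these are the \emph{quantum-dot} operators of \cite{PV}, with $e^\tau=\sin\eta/(1-\cos\eta)$. For $n=3$ they are the generalized MIT bag operators. The representation \eqref{eq:cong} is taken from \cite{PV,DP}. All functions and resolvents are extended by zero to $\R^n$.

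On $C^2$ domains, $D_O$ is self-adjoint with domain in $H^1$ \cite{BFSV,OBV}, and the same is true on convex domains \cite{P}. Le Treust and Ourmi\`eres-Bonafos \cite{LO} showed that this fails at a reentrant corner. Pizzichillo and Van Den Bosch \cite{PV} proved that \eqref{eq:dom} is a self-adjointness domain on all curvilinear polygons. Their result has been extended to Lipschitz sets in dimensions two and three \cite{BHSS} and in every dimension \cite{BKMP}; see \cite{B} for classes of uniformly rectifiable boundaries. All these works need a normal vector and a surface measure. The known convergence results \cite{SV,BCLS,BKMP} keep the domain fixed and let an exterior mass tend to infinity.

One motivation given in \cite{PV} for studying corners is that numerical methods replace curves by polygons. We are not aware of any result showing that such approximations converge, and there are reasons to doubt it. The boundary condition involves $\nu$, which does not converge along staircase approximations. The quadratic form of $D_O^2$ contains the curvature, which vanishes on the sides of a polygon. Finally, the eigenvalue problem is of Robin type, and Robin eigenvalues are discontinuous under oscillating perturbations \cite{DD}, in contrast with Dirichlet eigenvalues \cite{SS,LMS}.

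We show that convergence holds nevertheless if $n\le3$, and that it is strong enough to define the operator on fractal domains. An \emph{$L$-graph domain} is a set $U=\{x:x\cdot e<h(x)\}$, where $|e|=1$ and $h$ is $L$-Lipschitz and constant in the direction $e$.

\begin{definition}\label{def:reg}
A bounded open set $\Omega\subset\R^n$ is \emph{$(L,\delta,r_0)$-regular} if for all $x\in\partial\Omega$ and $0<r\le r_0$ there is an $L$-graph domain $U$ such that
\[
B(x,r)\cap(\Omega\triangle U)\subset\{y:\dist(y,\partial U)\le\delta r\}.
\]
\end{definition}

The case $\delta=0$ gives the Lipschitz sets, and $L=0$ gives the Reifenberg flat sets. For every $\delta>0$ the latter include snowflakes whose boundary has Hausdorff dimension larger than $n-1$, see \cite{DT,W}.

\begin{definition}\label{def:app}
An \emph{$(\eps,M)$-approximation} of $\Omega$ is a bounded open Lipschitz set $O$ such that $O\triangle\Omega\subset\{y:\dist(y,\partial\Omega)\le\eps\}$ and
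\begin{equation}\label{eq:area}
\mathcal H^{n-1}(\partial O\cap B(x,r))\le Mr^{n-1}\qquad(x\in\R^n,\ 0<r\le\eps).
\end{equation}
\end{definition}

Nothing is assumed about the Lipschitz constant, the normal or the topology of $O$. Staircases, rapidly oscillating walls and walls lined with small holes are allowed. There is a universal constant $M_0$ such that every bounded open set has polyhedral $(\eps,M_0)$-approximations for all $\eps>0$, see Lemma~\ref{lem:poly}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\in\{2,3\}$, $L\ge0$ and $M\ge M_0$. There are $\delta,\theta>0$, depending only on $L$ and $M$, with the following property. For every $(L,\delta,r_0)$-regular set $\Omega$ there is a unique self-adjoint operator $D_\Omega$ in $L^2(\Omega,\C^N)$ such that, with $D_\Omega^{m,\tau}$ defined as in \eqref{eq:cong},
\begin{equation}\label{eq:main}
\big\|(D_O^{m,\tau}-i)^{-1}-(D_\Omega^{m,\tau}-i)^{-1}\big\|\le C\eps^\theta
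\end{equation}
for all $m,\tau\in\R$, all $\eps>0$ and all $(\eps,M)$-approximations $O$ of $\Omega$. Here $C$ depends only on $L,M,r_0,m,\tau$.

The operator $D_\Omega$ acts as $H$ and has compact resolvent. Its domain contains $C_c^\infty(\Omega,\C^N)$ and is contained in $H^t(\R^n,\C^N)$ for all $t<1/2$. If $\Omega$ is Lipschitz, its domain is \eqref{eq:dom}.
\end{theorem}

In particular, among the self-adjoint extensions at a reentrant corner, the one of \cite{PV} is selected by every rounding or discretization that obeys \eqref{eq:area}. Let $d_H(\Omega,\Omega')$ be the larger of the Hausdorff distances between the closures of two sets and between their complements.

\begin{corollary}\label{cor:main}
Let $n\in\{2,3\}$, and let $\delta,\theta$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] The eigenvalues of $D_O^{m,\tau}$ converge to those of $D_\Omega^{m,\tau}$, with multiplicities and without spurious limits, at the rate $O(\eps^\theta)$.
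\item[(ii)] If $\Omega$ and $\Omega'$ are $(L,\delta,r_0)$-regular, then
\[
\big\|(D_\Omega^{m,\tau}-i)^{-1}-(D_{\Omega'}^{m,\tau}-i)^{-1}\big\|\le C\,d_H(\Omega,\Omega')^\theta .
\]
\item[(iii)] For $m\ge0$ and $j\ge1$, the $j$-th positive eigenvalue of $D_\Omega^{m,0}$ attains its minimum on every non-empty class of open subsets of a fixed ball with prescribed volume and a prescribed uniform cone property.
\end{enumerate}
\end{corollary}

The restriction on the dimension cannot be removed.

\begin{theorem}\label{thm:high}
Let $n\ge4$ and $\Omega=(-1,1)^{n-1}\times(-1,0)$. Set
\begin{gather*}
h(x)=\cos x_1+\cos x_2+\cos(x_3-x_1)+\sin(x_2+x_3),\\
O_k=\{x\in(-1,1)^{n-1}\times\R:\ -1<x_n<t\,h(kx)/k\}.
\end{gather*}
If $t>0$ is small enough, no subsequence of $(D_{O_k}-i)^{-1}$ converges strongly to $(D_\Omega-i)^{-1}$.
\end{theorem}

The proof of Theorem~\ref{thm:main} rests on a feature of two-component spinors. Multiplication by $\beta$ turns the bag into a perfectly absorbing wall, and the resolvent into the operator of an \emph{antisymmetric} bilinear form. At small scales only one channel reaches the wall, and an antisymmetric form in one channel vanishes. Hence the difference between the resolvents of two approximations contracts from each scale to the next.

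The antisymmetry of reflection matrices is a known explanation for the absence of backscattering of Dirac fermions \cite{ANS,Ba}. Combining compactness with an iteration over scales is the method of Avellaneda and Lin \cite{AL}, and we pass to the limit in currents as in compensated compactness \cite{T}. The search for a higher-order effect of a small corrugation, in Theorem~\ref{thm:high}, is in the spirit of Wolff \cite{W}.

Our constants $\delta$ and $\theta$ are not explicit, and we do not know whether \eqref{eq:area} can be dropped. In particular, we obtain no lower bound on the spectral gap that is uniform over all domains of given volume. The Faber--Krahn inequality, recently proved for simply connected planar domains \cite{AQ}, is not settled here for $n=3$.

Section~\ref{sec:general} reduces the problem to two-component spinors. Section~\ref{sec:graph} treats the model case of graph domains. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:rough}, and Theorem~\ref{thm:high} in Section~\ref{sec:high}. The appendices contain some elementary estimates and a computation.

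\section{General considerations}\label{sec:general}

Until Section~\ref{sec:high} we assume $n\in\{2,3\}$. Norms without subscript are $L^2$ or operator norms. Let $T=\sigma\cdot\nabla=\sum_{j\le n}\sigma_j\partial_j$, acting on $\C^2$-valued functions. Its fundamental solution is $\Gamma(x)=\sigma\cdot x/(|\mathbb S^{n-1}||x|^n)$, and $\|Tv\|=\|\nabla v\|$ for $v\in H^1(\R^n)$.

We use the following facts about a bounded Lipschitz set $O$, see \cite[Lemmas 4.1 and 4.2]{BHSS} and \cite[Section 3]{BKMP}. Spinors $u\in H^{1/2}(O)$ with $Tu\in L^2(O)$ have traces in $L^2(\partial O)$ and satisfy Green's formula
\begin{equation}\label{eq:green}
\langle Tu,v\rangle_{L^2(O)}+\langle u,Tv\rangle_{L^2(O)}=\int_{\partial O}\langle(\sigma\cdot\nu)u,v\rangle\,dS .
\end{equation}
The free resolvent maps $g\,dS$ into $H^{1/2}(O)$ for $g\in L^2(\partial O)$. Finally, $D_O$ is self-adjoint, and its resolvent is then compact.

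Consequently, the space $\cK(O)$ of these spinors consists exactly of the $u\in L^2(O)$ whose extension by zero satisfies
\begin{equation}\label{eq:dist}
Tu=f-g\,dS\quad\text{in }\R^n,\qquad f\in L^2(O),\ g\in L^2(\partial O),
\end{equation}
and then $g=(\sigma\cdot\nu)u$. Let $W_O$ act as $u\mapsto f$ on
\[
\cD(O)=\{u\in\cK(O):(\sigma\cdot\nu)u=u\text{ on }\partial O\}.
\]
For a graph domain we use the same notation, restricted to compactly supported functions. We write $\|u\|_*^2=\|u\|^2+\|W_Ou\|^2$. By \eqref{eq:green},
\begin{equation}\label{eq:q}
q(u):=\|u\|_{L^2(\partial O)}^2=2\operatorname{Re}\langle W_Ou,u\rangle\le\|u\|_*^2\qquad(u\in\cD(O)).
\end{equation}
Multiplication by a Lipschitz function $\chi$ preserves $\cD(O)$, and $W_O(\chi u)=\chi W_Ou+\sg\chi u$.

The matrices $\gamma_j=-i\beta\alpha_j$ are Hermitian, have square one, and anticommute with each other and with $\beta$. We have $\beta H=\gamma\cdot\nabla$, and the boundary condition in \eqref{eq:dom} reads $(\gamma\cdot\nu)u=u$. Up to a constant unitary matrix, $\gamma_j=\sigma_j$ if $n=2$, and $\gamma_j=\sigma_j\oplus(-\sigma_j)$ if $n=3$. Let $J=i\sigma_2$. The antiunitary map $\mathcal Cu=J\bar u$ anticommutes with each $\sigma_j$. So $\beta D_O$ equals $W_O$ or $W_O\oplus\mathcal CW_O\mathcal C^{-1}$.

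For $s>0$, \eqref{eq:q} shows that the self-adjoint operator $D_O+s\beta$ is invertible. Thus $G_O(s)=(W_O+s)^{-1}$ exists, $\|G_O(s)\|\le1/s$, and
\begin{equation}\label{eq:red}
\|(D_O+s\beta)^{-1}-(D_{O'}+s\beta)^{-1}\|=\|G_O(s)-G_{O'}(s)\| .
\end{equation}

The central object is the antisymmetric bilinear form
\[
[u,v]=\int_{\R^n}u^{\mathsf T}Jv\,dx,\qquad \sup_{\|u\|\le1}|[u,v]|=\|v\| .
\]
Applying \eqref{eq:green} to $\mathcal Cu$ and $v$, with $T$ acting inside $O$, we get
\begin{equation}\label{eq:green2}
[u,Tv]-[Tu,v]=\int_{\partial O}u^{\mathsf T}J(\sigma\cdot\nu)v\,dS\qquad(u,v\in\cK(O)).
\end{equation}
The traces of elements of $\cD(O)$ lie at each point on the same complex line, so
\begin{equation}\label{eq:sym}
[W_Ou,v]=[u,W_Ov]\quad(u,v\in\cD(O)),\qquad [G_O(s)f,f']=[f,G_O(s)f'].
\end{equation}

For an open set $\Omega$, let $d_\Omega=\dist(\cdot,\R^n\setminus\Omega)$ and
\[
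F^\Omega_u(r)=\frac1r\int_{\{d_\Omega<r\}}|u|^2 .
\]
The region of integration includes the complement of $\Omega$. A dyadic decomposition gives, for $K\ge1$,
\begin{equation}\label{eq:dyadic}
K\Big\|\frac{u}{1+Kd_\Omega}\Big\|^2\le4\sum_{j\ge0}2^{-j}F_u^\Omega(2^j/K).
\end{equation}

The next three lemmas are proved in Appendix~\ref{app:A}. In the last two, $\Omega$ is $(L,\delta,r_0)$-regular with $\delta\le\delta_0(L)$ small, and $O$ is an $(\eps,M)$-approximation of $\Omega$.

\begin{lemma}\label{lem:poly}
There is $M_0$ such that every bounded open set has, for each $\eps>0$, a polyhedral $(\eps,M_0)$-approximation $P_\eps$ that satisfies \eqref{eq:area} for all $r\le2\eps$.
\end{lemma}

\begin{lemma}\label{lem:geom}
Let $x,r,U$ be as in Definition~\ref{def:reg}, and let $\eps\le r/4$. In $B(x,r/4)$ we have $|d_\Omega-d_U|\le C_L\delta r$, and $O\triangle U$ lies within distance $\eps+\delta r$ of $\partial U$.
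\end{lemma}

\begin{lemma}\label{lem:micro}
There are $c=c(L)>0$ and $C=C(L,M)$ such that
\[
F_u^\Omega(\rho)\le C\Big(\frac\rho\eps\,q(u)+\rho\|W_Ou\|^2\Big)\qquad(u\in\cD(O),\ \eps\le\rho\le cr_0).
\]
\end{lemma}

\section{Graph domains}\label{sec:graph}

We first bound the mass near the boundary by the absorbed flux $q(u)$.

\begin{lemma}\label{lem:graph}
There is $C_L$ such that $F_u^U(r)\le C_L(q(u)+r\|W_Uu\|^2)$ for all $L$-graph domains $U$, all $u\in\cD(U)$ and all $r>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dist}, $u=v-w$ with $v=\Gamma*f$ and $w=\Gamma*(g\,dS)$. We have $\|\nabla v\|=\|f\|$. By the theorem of Coifman, McIntosh and Meyer \cite{CMM}, $\|w(\cdot+te)\|_{L^2(\partial U)}\le C_L\|g\|_{L^2(\partial U)}$ for all $t\ne0$. For $y\in\partial U$ and $t>0$ we have $u(y+te)=0$. Estimating $v(y-te)-v(y+te)$ by the integral of $|\nabla v|$, we obtain
\[
\|u(\cdot-te)\|_{L^2(\partial U)}^2\le C_L\big(q(u)+t\|f\|^2\big).
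\]
Integrate over $0<t<(1+L)r$.
\end{proof}

The next result says that a thin rough layer cannot change the boundary condition.

\begin{proposition}\label{prop:compact}
Let $B$ be an open ball, $U_k$ be $L$-graph domains whose boundaries meet $B$, and $\rho_k\downarrow0$. Let $O_k$ be bounded Lipschitz sets or graph domains such that $B\cap(O_k\triangle U_k)$ lies within distance $\rho_k$ of $\partial U_k$. Suppose that $u_k\in\cD(O_k)$ are supported in a fixed compact subset of $B$, and that
\[
\sup_k\big(\|u_k\|_*^2+F^{U_k}_{u_k}(2\rho_k)\big)<\infty .
\]
Then, along a subsequence, the graphs converge locally uniformly to that of an $L$-graph domain $U$, and there is $u\in\cD(U)$ with
\[
u_k\to u,\qquad W_{O_k}u_k\rightharpoonup W_Uu\quad\text{in }L^2,\qquad q(u_k)\to q(u).
\]
\end{proposition}

\begin{proof}
We may assume that the graphs converge and that $f_k:=W_{O_k}u_k\rightharpoonup f$. Let $\zeta_k=\min\{1,(d_{U_k}-\rho_k)_+/\rho_k\}$, which vanishes on $B\cap\partial O_k$. Then, in $\R^n$,
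\[
T(\zeta_ku_k)=\zeta_kf_k+h_k,\qquad h_k=\sg{\zeta_k}u_k,
\]
and $\|u_k-\zeta_ku_k\|^2\le C\rho_k$. For a test function $\varphi$,
\[
|\langle h_k,\varphi\rangle|^2\le\frac C{\rho_k}\int_{\{0<d_{U_k}\le2\rho_k\}}|\varphi|^2 .
\]
By the trace theorem on translates of $\partial U_k$, the right side is at most $C\|\varphi\|_{H^{3/4}}^2$. Hence $\zeta_ku_k$ is bounded in $H^{1/4}(\R^n)$, and a subsequence of $u_k$ converges in $L^2$ to some $u$ vanishing outside $U$. The upper limit of the right side is also at most $C\|\varphi\|^2_{L^2(\partial U)}$. So, along a subsequence, $h_k\to-g\,dS$ in distributions, with $g\in L^2(\partial U)$. Since $\zeta_kf_k\rightharpoonup f$, equation \eqref{eq:dist} holds and $u\in\cK(U)$.

Write the trace of $u$ as $u_++u_-$, where $(\sigma\cdot\nu)u_\pm=\pm u_\pm$. For real $\chi\in C_c^\infty(\R^n)$, \eqref{eq:q} and \eqref{eq:sym} give
\[
\operatorname{Re}\langle W_{O_k}(\chi u_k),\chi u_k\rangle\ge0,\qquad
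[u_k,W_{O_k}(\chi u_k)]=[f_k,\chi u_k].
\]
Each term pairs a strongly convergent sequence with a weakly convergent one. We pass to the limit and apply \eqref{eq:green} and \eqref{eq:green2} on $U$:
\[
\int_{\partial U}\chi^2\big(|u_+|^2-|u_-|^2\big)\,dS\ge0,\qquad
\int_{\partial U}\chi\,u_+^{\mathsf T}Ju_-\,dS=0 .
\]
The vectors $u_\pm\in\C^2$ are orthogonal, so $|u_+^{\mathsf T}Ju_-|=|u_+||u_-|$. Thus $|u_-|\le|u_+|$ and $|u_+||u_-|=0$ almost everywhere. It follows that $u_-=0$, that is, $u\in\cD(U)$. The convergence of $q(u_k)$ follows from \eqref{eq:q}.
\end{proof}

We now show that any two elements of $\cD(U)$ are almost proportional near the boundary. An \emph{$\ell$-pair} is a map $(\varphi,\psi):\R^n\to\C^2$ with Lipschitz constant at most $\ell$ and $|\varphi|^2+|\psi|^2=1$.

\begin{lemma}\label{lem:channel}
For every $\eta>0$ there are $\ell,K_0$, depending only on $\eta$ and $L$, with the following property. Let $U$ be an $L$-graph domain, and let $u,u'\in\cD(U)$ be supported in the same closed unit ball, with $\|u\|_*,\|u'\|_*\le1$. Then there is an $\ell$-pair such that
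\[
K\Big\|\frac{\varphi u+\psi u'}{1+Kd_U}\Big\|^2\le\eta\qquad\text{for all }K\ge K_0 .
\]
\end{lemma}

\begin{proof}
Suppose that $U_k,u_k,u_k'$ violate the statement with $\ell=K_0=k$. After a translation, the unit ball is centred at the origin. For large $k$, $\partial U_k$ meets $B(0,2)$, since otherwise the pair $(1,0)$ would work. By Lemma~\ref{lem:graph}, Proposition~\ref{prop:compact} applies with $O_k=U_k$. Let $u,u'\in\cD(U)$ be the limits.

The traces of $u$ and $u'$ lie on the same line almost everywhere. So $\varphi_0u+\psi_0u'=0$ on $\partial U$ for some measurable map $(\varphi_0,\psi_0)$ into the unit sphere of $\C^2$. This map can be approximated in measure by Lipschitz maps from $\R^n$ to the sphere. Indeed, first approximate it uniformly by $c\circ t_0$, with $c$ a Lipschitz curve in the sphere and $t_0$ real and measurable, and then approximate $t_0$ by Lipschitz functions. Given $\eta'>0$, we thus find a Lipschitz pair with $q(\varphi u+\psi u')<\eta'$.

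Put $w_k=\varphi u_k+\psi u_k'\in\cD(U_k)$. The norms $\|w_k\|_*$ are bounded, and $q(w_k)\to q(\varphi u+\psi u')$ by \eqref{eq:q}. In \eqref{eq:dyadic} we use Lemma~\ref{lem:graph} for $2^j\le K$, and $F^{U_k}_{w_k}(r)\le\|w_k\|^2/r$ for the other terms. This gives
\[
K\Big\|\frac{w_k}{1+Kd_{U_k}}\Big\|^2\le C\,q(w_k)+C\,\frac{1+\log K}K\,\|w_k\|_*^2,
\]
with $C=C(L)$. If $C\eta'<\eta/2$ and $k$ is large, the right side is at most $\eta$ for all $K\ge k$. This is a contradiction.
\end{proof}

\section{Rough domains and proof of Theorem \ref{thm:main}}\label{sec:rough}

In this section $L$ and $M$ are fixed, and constants may depend on them.

\subsection{The mass near the boundary}

Lemma~\ref{lem:micro} deteriorates as $\rho/\eps\to\infty$. We remove this loss by an induction over scales.

\begin{proposition}\label{prop:collar}
There are $\delta_1,c_1,C>0$ such that, if $\Omega$ is $(L,\delta_1,r_0)$-regular, $O$ is an $(\eps,M)$-approximation and $u\in\cD(O)$, then
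\begin{equation}\label{eq:collar}
F_u^\Omega(r)\le C\big(q(u)+R\|W_Ou\|^2+R^{-1}\|u\|^2\big)\qquad(\eps\le r\le R\le c_1r_0).
\end{equation}
\end{proposition}

\begin{proof}
Let $C_0=8C_L$, with $C_L$ from Lemma~\ref{lem:graph}, and let $A\ge3$ be fixed below. We say that $(P_r)$ holds if
\[
F_u^\Omega(r)\le C_0\big(q(u)+r\|W_Ou\|^2\big)
\]
for all $u\in\cD(O)$ supported in a ball of radius $Ar/3$.

\emph{Step 1: if $(P_\rho)$ holds for all $\rho\in[r,R]$, then so does the inequality in \eqref{eq:collar}.}
Take a partition $\sum\chi_j^2=1$, with supports in balls of radius $Ar/3$ and $\sum|\nabla\chi_j|^2\le C_n(Ar)^{-2}$. The supports that meet $\{d_\Omega<r\}$ lie in $\{d_\Omega<Ar\}$. Summing $(P_r)$ over the corresponding functions $\chi_ju$, we get
\[
F_u^\Omega(r)\le C_0q(u)+2C_0r\|W_Ou\|^2+2C_0C_nA^{-1}F_u^\Omega(Ar).
\]
Fix $A=\max\{3,4C_0C_n\}$, and iterate until the radius exceeds $R$. This yields
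\[
F_u^\Omega(r)\le2C_0q(u)+4C_0R\|W_Ou\|^2+R^{-1}\|u\|^2 .
\]

\emph{Step 2: if $\Omega$ is $(L,\delta,r_0)$-regular with $\delta>0$ small, then $(P_r)$ holds for $\delta^{-1/2}\eps\le r\le r_0/(8A)$.}
Otherwise there are counterexamples $\Omega_k,O_k,\eps_k,r_k$ with $\delta_k\to0$. We take $r_k$ less than twice the infimum of the radii in this range for which the property fails. After scaling, $r_k=1$ and $\eps_k\le\delta_k^{1/2}$, and $(P_\rho)$ holds for $\delta_k^{-1/2}\eps_k\le\rho\le1/2$. There are $u_k\in\cD(O_k)$, supported in balls of radius $A/3$, with
\begin{equation}\label{eq:fail}
1=\|u_k\|^2\ge F_{u_k}^{\Omega_k}(1)>C_0\big(q(u_k)+\|W_{O_k}u_k\|^2\big).
\end{equation}
The support of $u_k$ comes within distance $1$ of $\partial\Omega_k$. After a translation, $0\in\partial\Omega_k$ and $u_k$ is supported in $\overline{B(0,A)}$. Let $U_k$ be the graph domain for $B(0,8A)$.

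We choose $\rho_k\to0$ with $\rho_k\ge C'(\eps_k+\delta_k)$, for a large fixed $C'$, such that $F_{u_k}^{\Omega_k}(3\rho_k)$ is bounded. If $\eps_k\ge\delta_k$, we take $\rho_k=2C'\eps_k$ and use Lemma~\ref{lem:micro}. If $\eps_k<\delta_k$, we take $\rho_k=\delta_k^{1/2}\ge\delta_k^{-1/2}\eps_k$ and use Step 1 with $R=1/2$.

By Lemma~\ref{lem:geom}, Proposition~\ref{prop:compact} applies in $B(0,2A)$. The limit $u\in\cD(U)$ has $\|u\|=1$. By \eqref{eq:fail} and Lemma~\ref{lem:graph},
\[
C_0\big(q(u)+\|W_Uu\|^2\big)\le2F_u^U(2)\le4C_L\big(q(u)+\|W_Uu\|^2\big).
\]
So $q(u)=0$ and $W_Uu=0$. Then $Tu=0$ in $\R^n$ and $u=0$, a contradiction.

Fix $\delta_1>0$ as in Step 2. For $r\ge\delta_1^{-1/2}\eps$, \eqref{eq:collar} follows from the two steps. For smaller $r$ it follows from Lemma~\ref{lem:micro}.
\end{proof}

For $1\le K\le1/\eps$ we introduce the bounded Lipschitz weight
\[
\omega=1+K(d_\Omega-\eps)_+\ge\tfrac12(1+Kd_\Omega),\qquad\|v\|_\omega:=\|v/\omega\| .
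\]
If $c_1r_0\ge1$, then \eqref{eq:collar} with $R=1$ and \eqref{eq:dyadic} give
\begin{equation}\label{eq:weighted}
\|u\|_\omega\le CK^{-1/2}\|u\|_*\qquad(u\in\cD(O)).
\end{equation}
Lemma~\ref{lem:channel} extends to spinors that belong to two different approximations.

\begin{lemma}\label{lem:channel2}
For every $\eta>0$ there are $\ell,K_0$ such that for each $K\ge K_0$ there is $\delta_2>0$ with the following property. Let $\Omega$ be $(L,\delta_2,1/\delta_2)$-regular, and let $O,O'$ be $(\eps,M)$-approximations with $\eps\le\delta_2$. Let $u\in\cD(O)$ and $u'\in\cD(O')$ be supported in the same unit ball, with $\|u\|_*,\|u'\|_*\le1$. Then $K\|\varphi u+\psi u'\|_\omega^2\le\eta$ for some $\ell$-pair.
\end{lemma}

\begin{proof}
Take $\ell$ and $K_0\ge4/\eta$ from Lemma~\ref{lem:channel} applied with $\eta/2$. Fix $K\ge K_0$, and suppose that there are counterexamples with $\delta_2=1/k$. The concentric ball of radius $2$ meets $\partial\Omega_k$, since otherwise the pair $(1,0)$ would work. Translate a point of the intersection to the origin, and let $U_k$ be the graph domain for $B(0,16)$.

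By Lemma~\ref{lem:geom} and \eqref{eq:collar}, Proposition~\ref{prop:compact} applies to $u_k$ and to $u_k'$ in $B(0,4)$, with $\rho_k=C'/k$. Along a subsequence they converge in $L^2$ to elements $u,u'$ of the \emph{same} space $\cD(U)$, and these satisfy the hypotheses of Lemma~\ref{lem:channel}. Moreover, $\omega_k\to1+Kd_U$ uniformly on $B(0,4)$. The pair given by that lemma therefore works for large $k$, a contradiction.
\end{proof}

\subsection{Contraction across scales}

For two $(\eps,M)$-approximations $O,O'$ of $\Omega$, put
\[
\Delta(s)=s\|G_O(s)-G_{O'}(s)\|\le2 .
\]

\begin{proposition}\label{prop:contraction}
There are $K\ge2$ and $0<\delta\le\min\{\delta_1,c_1\}$ such that, if $\Omega$ is $(L,\delta,r_0)$-regular, then
\[
\Delta(s)\le\tfrac12\Delta(Ks)\qquad\text{whenever }\ \frac1{\delta r_0}\le s\le\frac\delta\eps .
\]
\end{proposition}

\begin{proof}
By scaling, we may assume $s=1$, $r_0\ge1/\delta$ and $\eps\le\delta$. Let $\eta\in(0,1)$, take $\ell,K,\delta_2$ as in Lemma~\ref{lem:channel2}, and let $\delta=\min\{\delta_1,\delta_2,c_1,1/K\}$. The constants $C$ below do not depend on $\eta,\ell,K$. Write
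\[
G=G_O(K),\qquad G'=G_{O'}(K),\qquad X=G-G',\qquad\xi=\|X\|=\Delta(K)/K .
\]
By \eqref{eq:sym}, $[Xv,v']=[v,Xv']$.

\emph{Step 1: $X$ is concentrated near the boundary.}
The function $\chi=(d_\Omega-\eps)_+$ vanishes outside $O\cap O'$. Hence $(T+K)(\chi Xv)=\sg\chi Xv$ in $\R^n$, and $K\|\chi Xv\|\le\|Xv\|$. That is, $\|\omega Xv\|\le2\|Xv\|$ for all $v$. By symmetry $\|X\omega\|=\|\omega X\|\le2\xi$, and so $\|\omega X\omega\|\le4\xi$. Equivalently,
\begin{equation}\label{eq:X}
\|\omega Xv'\|\le4\xi\|v'\|_\omega,\qquad|[v,Xv']|\le4\xi\|v\|_\omega\|v'\|_\omega .
\end{equation}

\emph{Step 2: $X$ is almost local.}
For every bounded Lipschitz $\chi$ we have $\chi G-G\chi=G\sg\chi G$. Taking $\chi=\omega$ and using $|\nabla\omega|\le K$, we find $\|\omega^{-1}G\omega\|\le2/K$. So $\|Gv\|_\omega\le2K^{-1}\|v\|_\omega$, and likewise for $G'$. Next,
\[
\chi X-X\chi=X\sg\chi G+G'\sg\chi X .
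\]
With \eqref{eq:X} and the symmetry of $G'$, this gives
\begin{equation}\label{eq:comm}
|[v,(\chi X-X\chi)v']|\le\|v\|_\omega\Big(4\xi\big\||\nabla\chi|Gv'\big\|_\omega+\frac2K\big\||\nabla\chi|\,\omega Xv'\big\|\Big).
\end{equation}
In particular, the left side is at most $16K^{-1}\xi\|\nabla\chi\|_\infty\|v\|_\omega\|v'\|_\omega$.

\emph{Step 3: cancellation.}
We claim that, for $u\in\cD(O)$ and $u'\in\cD(O')$,
\begin{equation}\label{eq:cancel}
|[u,Xu']|\le C\xi\Big(\frac{\sqrt\eta}K+\frac{1+\ell}{K^2}\Big)\|u\|_*\|u'\|_* .
\end{equation}
Assume first that $u,u'$ are supported in the same unit ball and that $\|u\|_*=\|u'\|_*=1$. With the pair from Lemma~\ref{lem:channel2}, set
\[
w=\varphi u+\psi u',\qquad z=-\bar\psi u+\bar\varphi u',
\]
so that $u=\bar\varphi w-\psi z$ and $u'=\bar\psi w+\varphi z$. We have $\|w\|_\omega\le\sqrt{\eta/K}$, and $\|z\|_\omega\le CK^{-1/2}$ by \eqref{eq:weighted}. Hence \eqref{eq:X} gives
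\[
\big|[u,Xu']+[\psi z,X\varphi z]\big|\le C\xi\sqrt\eta/K .
\]
Since $X$ is symmetric and the form is antisymmetric, $[\psi z,X\varphi z]=-[\varphi z,X\psi z]$. Therefore
\[
2[\psi z,X\varphi z]=[\psi z,(X\varphi-\varphi X)z]-[\varphi z,(X\psi-\psi X)z].
\]
By Step 2 the right side has modulus at most $C\xi\ell/K^2$. This proves \eqref{eq:cancel} in the local case.

In general, take $\sum\chi_j^2=1$, with supports in unit balls and $\sum|\nabla\chi_j|^2\le C$. Then
\[
[u,Xu']=\sum_j[\chi_ju,X\chi_ju']+\sum_j[\chi_ju,(\chi_jX-X\chi_j)u'].
\]
The first sum is estimated by the local case and the Cauchy--Schwarz inequality, because $\sum\|\chi_ju\|_*^2\le C\|u\|_*^2$. By \eqref{eq:comm} and the Cauchy--Schwarz inequality, the second is at most $CK^{-1}\xi\|u\|_\omega\|u'\|_\omega$. Now \eqref{eq:weighted} gives \eqref{eq:cancel}.

\emph{Step 4: change of scale.}
Let $\kappa=K-1$. The resolvent identity gives $(1+\kappa G_O(1))G=G_O(1)$ and $G'(1+\kappa G_{O'}(1))=G_{O'}(1)$. Hence
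\[
G_O(1)-G_{O'}(1)=(1+\kappa G_O(1))\,X\,(1+\kappa G_{O'}(1)).
\]
Let $\|f\|,\|f'\|\le1$, $u=G_O(1)f$ and $u'=G_{O'}(1)f'$, so that $\|u\|_*,\|u'\|_*\le3$. Then
\[
[f,(G_O(1)-G_{O'}(1))f']=[f+\kappa u,X(f'+\kappa u')].
\]
The three terms containing $f$ or $f'$ are at most $C\xi\sqrt K$, by \eqref{eq:X} and \eqref{eq:weighted}. The remaining term is estimated by \eqref{eq:cancel}. Since $\xi=\Delta(K)/K$,
\[
\Delta(1)\le C\Big(\sqrt\eta+\frac1{\sqrt K}+\frac{1+\ell}K\Big)\Delta(K).
\]
We choose $\eta$ small, which fixes $\ell$ and $K_0$, and then $K$ large, so that the factor is at most $1/2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K,\delta$ be as in Proposition~\ref{prop:contraction}, and put $\theta=\log2/\log K$ and $s_0=1/(\delta r_0)$. Apply the proposition at $s_0,Ks_0,K^2s_0,\dots$ as long as $s\le\delta/\eps$. Since $\Delta\le2$, we get $\Delta(s_0)\le2(\eps s_0/\delta)^\theta$. With $S_O=(D_O+s_0\beta)^{-1}$, \eqref{eq:red} gives
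\[
\|S_O-S_{O'}\|\le C\eps^\theta
\]
for any two $(\eps,M)$-approximations. By Lemma~\ref{lem:poly}, $P_{\eps'}$ is such an approximation whenever $\eps/2\le\eps'\le\eps$. Summing over dyadic scales, we see that $S_{P_\eps}$ converges in norm to a compact self-adjoint operator $S$, and that $\|S_O-S\|\le C\eps^\theta$.

Passing to the limit in \eqref{eq:collar}, with $R=1/s_0$, yields
\begin{equation}\label{eq:limit}
\int_{\{d_\Omega<r\}}|Sf|^2\le Cr\|f\|^2\qquad(0<r\le1/s_0).
\end{equation}
So the range of $S$ lies in $L^2(\Omega)$. For $\varphi\in C_c^\infty(\Omega)$ we have $S(H+s_0\beta)\varphi=\varphi$, because this holds for $S_{P_\eps}$ when $\eps$ is small. Hence the range is dense in $L^2(\Omega)$, and $S$ is injective there. The operator
\[
D_\Omega:=\big(S|_{L^2(\Omega)}\big)^{-1}-s_0\beta
\]
is self-adjoint with compact resolvent. It extends $H|_{C_c^\infty(\Omega)}$, and therefore acts as $H$.

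Let $u$ be in its domain, and let $\zeta_r=\min\{1,(d_\Omega-r)_+/r\}$. By \eqref{eq:limit}, for small $r$ we have $\|u-\zeta_ru\|\le C_ur^{1/2}$ and $\|\nabla(\zeta_ru)\|=\|H(\zeta_ru)\|\le C_ur^{-1/2}$. By real interpolation, $u\in H^t(\R^n)$ for $t<1/2$.

To prove \eqref{eq:main}, let $E=e^{\tau\beta/2}$ and $Y=E^{-1}(m\beta-i)E^{-1}-s_0\beta$. Then
\[
R_O:=(D_O+s_0\beta+Y)^{-1}=E(D_O^{m,\tau}-i)^{-1}E
\]
has norm at most $e^{|\tau|}$, and so does the corresponding operator $R_\Omega$. From $R_O=(1-R_OY)S_O$ and $R_\Omega=S(1-YR_\Omega)$ we obtain
\[
R_O-R_\Omega=(1-R_OY)(S_O-S)(1-YR_\Omega),
\]
which gives \eqref{eq:main}.

Uniqueness follows by taking $O=P_\eps$. This also shows that $D_\Omega$ does not depend on the choice of $L,M,r_0$. A Lipschitz set is $(L',0,r_0')$-regular for some $L',r_0'$, and it is an $(\eps,M')$-approximation of itself for some $M'$ and all small $\eps$. So in this case $D_\Omega$ is the operator with domain \eqref{eq:dom}.
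\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Statement (i) is the standard perturbation theory of isolated eigenvalues, applied to the compact normal operators in \eqref{eq:main}.

For (ii), let $\eps>d_H(\Omega,\Omega')$. The polyhedral $(\eps,M_0)$-approximation of $\Omega'$ is a $(2\eps,M_0)$-approximation of $\Omega$. Apply \eqref{eq:main} twice.

The class in (iii) is uniformly Lipschitz and compact for $d_H$, and the volume is continuous on it \cite[Section 2.4]{HP}. If $(W_\Omega+m)u=0$, then $q(u)=0$ and $mu=0$ by \eqref{eq:q}. So $Tu=0$ in $\R^n$ and $u=0$. Thus zero is never an eigenvalue, and by (ii) the $j$-th positive eigenvalue is continuous on the class.
\end{proof}

\section{Higher dimensions}\label{sec:high}

Now let $n\ge4$. The matrices $\gamma_j=-i\beta\alpha_j$ have the same algebraic properties as before, and \eqref{eq:green} holds with $\gamma$ in place of $\sigma$ \cite[Section 3]{BKMP}. The next lemma, proved in Appendix~\ref{app:B}, says that the corrugated wall reflects at fourth order.

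\begin{lemma}\label{lem:cell}
There are $c,C>0$ such that for small $t>0$ there is a smooth $\Phi:\R^n\to\C^N$ with the following properties. It satisfies $\gamma\cdot\nabla\Phi=0$, $|\Phi|\le C$ on $\{x_n\le1\}$, and $\Phi\to\Phi_\infty$ uniformly as $x_n\to-\infty$, where $\Phi_\infty$ is constant. Moreover, with $\nu$ the upward normal,
\[
|(1-\gamma\cdot\nu)\Phi|\le Ct^5\ \text{ on }\{x_n=th(x)\},\qquad|(1-\gamma_n)\Phi_\infty|\ge ct^4 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Suppose that a subsequence converges. Fix a real $\chi\in C_c^\infty(B(0,1/2))$ with $\int_{\{x_n=0\}}\chi^2=1$. Let $e_0$ be the unit vector in the direction of $(1+\gamma_n)\beta\Phi_\infty=\beta(1-\gamma_n)\Phi_\infty$. Then $\gamma_ne_0=e_0$, so $u=\chi e_0|_\Omega$ is in the domain of $D_\Omega$. The functions $u_k=(D_{O_k}-i)^{-1}(D_\Omega-i)u$ satisfy $u_k\to u$ and $D_{O_k}u_k\to D_\Omega u$ in $L^2$. By Green's formula, $\|u_k\|_{L^2(\partial O_k)}\to1$.

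Let $\Psi_k(x)=\chi(x)\beta\Phi(kx)$. Since $\beta$ anticommutes with the $\gamma_j$, we have $\gamma\cdot\nabla\Psi_k=(\gamma\cdot\nabla\chi)\beta\Phi(kx)$, and $|(1+\gamma\cdot\nu)\Psi_k|\le Ct^5$ on $\partial O_k$. Using $(\gamma\cdot\nu)u_k=u_k$, we obtain
\[
\langle\gamma\cdot\nabla\Psi_k,u_k\rangle_{L^2(O_k)}+\langle\Psi_k,\gamma\cdot\nabla u_k\rangle_{L^2(O_k)}
=\frac12\int_{\partial O_k}\langle(1+\gamma\cdot\nu)\Psi_k,u_k\rangle\,dS .
\]
The upper limit of the modulus of the right side is at most $Ct^5$, with $C$ independent of $t$. By dominated convergence and Green's formula on $\Omega$, the left side tends to
\[
\langle\beta\Phi_\infty,e_0\rangle=\tfrac12|(1-\gamma_n)\Phi_\infty|\ge\tfrac12ct^4 .
\]
This is impossible for small $t$.
\end{proof}

\appendix

\section{Some elementary estimates}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Take a fixed periodic triangulation of $\R^n$, scaled so that its simplices have diameter at most $\eps$. Let $p$ be the piecewise affine function equal to $1$ at the vertices in $\Omega$ and to $-1$ at the others, and put $P_\eps=\{p>0\}$. It agrees with $\Omega$ on every simplex that does not meet $\partial\Omega$. In each simplex, $\{p=0\}$ is contained in a hyperplane, which gives \eqref{eq:area} for $r\le2\eps$.

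A zero of $p$ lies in the relative interior of a face that has an edge with endpoint values $1$ and $-1$. All simplices containing the zero contain this edge. So the derivative of $p$ along the edge is a non-zero constant near the zero, and $P_\eps$ is locally a Lipschitz subgraph.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
In $B(x,r)$, every point of $\Omega^c$ is within $\delta r$ of $U^c$, and every point of $\partial\Omega$ is within $\delta r$ of $\partial U$. Conversely, if a point of $U^c\cap B(x,3r/4)$ is moved by $2(1+L)\delta re$, it stays in $B(x,r)$, is at distance more than $\delta r$ from $U$, and hence lies in $\Omega^c$. This gives the bound on $|d_\Omega-d_U|$. The other statement follows from $O\triangle U\subset(O\triangle\Omega)\cup(\Omega\triangle U)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:micro}]
Let $f,g$ be as in \eqref{eq:dist}. Let $\jmath$ be a standard radial mollifier supported in $B(0,\eps)$, and put $z=\jmath*u$. By \eqref{eq:area} and the Schur test,
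\[
\|\nabla z\|^2=\|\jmath*(f-g\,dS)\|^2\le C\big(\|f\|^2+M\eps^{-1}q(u)\big).
\]
Next, $u-z=(\Gamma-\jmath*\Gamma)*(f-g\,dS)$. By the mean value property, the kernel vanishes outside $B(0,\eps)$, and it is bounded by $C|x|^{1-n}$. We have
\[
\int_{\partial O\cap B(x,\eps)}\frac{dS(y)}{|x-y|^{n-3/2}}\le CM\sqrt\eps,\qquad
\int_{B(y,\eps)}\frac{dx}{|x-y|^{n-1/2}}\le C\sqrt\eps .
\]
The Cauchy--Schwarz and Young inequalities then give $\|u-z\|^2\le C(\eps^2\|f\|^2+M\eps\,q(u))$.

The function $z$ vanishes at distance more than $2\eps$ from $\Omega$. By Definition~\ref{def:reg}, for a large $C_1=C_1(L)$, each ball $B(x,C_1\rho)$ with $x\in\partial\Omega$ and $\eps\le\rho\le r_0/C_1$ contains a ball of radius $\rho$ on which $z=0$. Apply the Poincar\'e inequality on such balls, chosen with bounded overlap and covering $\{\dist(\cdot,\partial\Omega)\le2\rho\}$. We obtain $\int_{\{d_\Omega<\rho\}}|z|^2\le C\rho^2\|\nabla z\|^2$. The three estimates together prove the lemma.
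\end{proof}

\section{The reflection coefficient of a corrugated wall}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:cell}]
We work in a four-dimensional subspace that is invariant under $\gamma_1,\gamma_2,\gamma_3,\gamma_n$, with a basis in which
\[
\gamma_j=\begin{pmatrix}0&\sigma_j\\\sigma_j&0\end{pmatrix}\ (j=1,2,3),\qquad\gamma_n=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Our functions depend only on $x_1,x_2,x_3$ and $x_n$. On the torus $(\R/2\pi\mathbb Z)^3$, let $\langle\cdot\rangle$ be the mean and $\Lambda=\sqrt{-\Delta}$. On functions of mean zero let $Q=\Lambda^{-1}\sigma\cdot\nabla$, so that $Q^2=-1$. Let $r$ be a constant $2\times2$ matrix, $b$ a matrix-valued trigonometric polynomial of mean zero, and $a=-Qb$. Then both columns of
\[
\begin{pmatrix}\Phi_+\\\Phi_-\end{pmatrix}=\begin{pmatrix}I+e^{x_n\Lambda}a\\ r+e^{x_n\Lambda}b\end{pmatrix}
\]
solve $\gamma\cdot\nabla\Phi=0$. Put $Z=\sigma\cdot\nabla h$. On $\{x_n=th\}$, the condition $(\gamma\cdot\nu)\Phi=\Phi$ is equivalent to
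\[
\Phi_-+\frac{tZ}{1+\sqrt{1+t^2|\nabla h|^2}}\,\Phi_+=0 .
\]
Take $r=\sum_{j=1}^4t^jr_j$, $b=\sum_{j=1}^4t^jb_j$ and $a_j=-Qb_j$. The condition holds up to $O(t^5)$ if
\begin{align*}
r_1+b_1&=-\tfrac12Z,\\
r_2+b_2&=-h\Lambda b_1-\tfrac12Za_1,\\
r_3+b_3&=-h\Lambda b_2-\tfrac12h^2\Lambda^2b_1-\tfrac12Z(a_2+h\Lambda a_1)+\tfrac18|\nabla h|^2Z,\\
r_4+b_4&=-h\Lambda b_3-\tfrac12h^2\Lambda^2b_2-\tfrac16h^3\Lambda^3b_1\\
&\qquad-\tfrac12Z\big(a_3+h\Lambda a_2+\tfrac12h^2\Lambda^2a_1\big)+\tfrac18|\nabla h|^2Za_1 .
\end{align*}
These equations determine $r_j$ and $b_j$ recursively. It suffices to prove that $\tr r_4\ne0$. Then $|\tr r|\ge c't^4$ for small $t$, and one of the two columns has all the required properties.

Let $v=(\Lambda h)\nabla h$, which has mean zero, and let $V=\sigma\cdot v$. The first two equations give
\[
b_1=-\tfrac12Z,\qquad a_1=-\tfrac12\Lambda h,\qquad b_2=\tfrac12\sigma\cdot\nabla(h\Lambda h)-\tfrac14V .
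\]
So $a_1$ is scalar, and $b_1,b_2$ are traceless. The last two equations then give
\[
\tr(r_3+b_3)=\tfrac12\tr(ZQb_2),\qquad
\tr r_4=-\tr\big\langle h\Lambda b_3+\tfrac12Za_3+\tfrac12hZ\Lambda a_2\big\rangle .
\]
Integrating by parts, we find $\langle Za_3\rangle=-\langle(\Lambda h)b_3\rangle$ and $\langle hZ\Lambda a_2\rangle=\frac12\langle\Delta(h^2)b_2\rangle$. The latter is traceless. Also, $Q\sigma\cdot\nabla(h\Lambda h)$ is scalar. Hence
\[
\tr r_4=-\tfrac12\langle(\Lambda h)\tr b_3\rangle=-\tfrac14\tr\langle VQb_2\rangle=\tfrac1{16}\tr\langle VQV\rangle=\tfrac i8\langle v\cdot\Lambda^{-1}\curl v\rangle .
\]

The last expression does not change when a gradient is added to $v$. Write $h=h_1+h_2$ with $h_1=\cos x_1+\cos x_2$, so that $\Lambda h_1=h_1$ and $\Lambda h_2=\sqrt2h_2$. Up to a gradient, $v=(1-\sqrt2)h_1\nabla h_2$. With $p_1=\frac12(1,0,-1)$ and $p_2=\frac12(0,1,1)$,
\[
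h_1\nabla h_2=2(\cos x_1+\cos x_2)\big(p_1\sin(x_3-x_1)+p_2\cos(x_2+x_3)\big).
\]
At the frequencies $k=(0,0,1)$ and $k=(-1,1,1)$ this field has the component $p_1\sin(k\cdot x)+p_2\cos(k\cdot x)$, which contributes $k\cdot(p_1\times p_2)/|k|$. At each of its other frequencies it is parallel to a single real vector and contributes zero. Since $p_1\times p_2=\frac14(1,-1,1)$,
\[
\tr r_4=\frac i{32}(1-\sqrt2)^2\Big(1-\frac1{\sqrt3}\Big)\ne0 .\qedhere
\]
\end{proof}

\end{document}
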